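# Large $n_f$: Complete leading-flavor contributions to inclusive Higgs boson and Drell-Yan production at N⁴LO in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present the terms with the highest power of the number of light flavors $n_f$ in four partonic coefficient functions at next-to-next-to-next-to-next-to-leading order (N⁴LO). They belong to the non-singlet $q\bar q$ channel of Drell-Yan production and to the $qg$, $q\bar q$ and $qq'$ channels of Higgs boson production in the heavy-top limit. We sum all real and virtual corrections to these terms and carry out renormalization and mass factorization in the $\overline{\rm MS}$ scheme. The results are finite and exact in the ratio of the boson mass to the partonic center-of-mass energy. They follow from closed generating functions that determine the same terms at every order in the strong coupling.

## 1 Introduction

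The discovery of the Higgs boson [1] turned its production rate into a precision observable of the Large Hadron Collider. QCD corrections to gluon fusion are large. They have been computed at next-to-leading order (NLO) [2], NNLO [3,4] and N³LO [5]. The Drell-Yan (DY) process is likewise known at NNLO [6] and N³LO [7]. The remaining truncation uncertainty motivates one further order.

At N⁴LO, the four-loop form factors are known [8]. Mistlberger and Suresh [9] integrated the interference of one- and two-loop single-emission amplitudes, called RVV×V, with exact dependence on $z=Q^2/s$. Here $Q$ is the boson mass and $\sqrt s$ the partonic energy. Three-loop amplitudes for a Higgs boson and three partons [10] and the soft limit of the squared one-loop double-emission contribution, RRV×V [11], have appeared since. Each of these pieces is infrared divergent. Finite N⁴LO terms are known in kinematic limits, in particular near threshold [12,13]. To our knowledge, no non-vanishing color coefficient of a finite N⁴LO coefficient function has been given explicitly for all $z$.

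In this article, we obtain four such coefficients. In the table below, each R stands for an emitted parton and each V for a loop.

| Process | Channel | N⁴LO term | Non-vanishing contributions | Result |
|---|---|---|---|---|
| DY | $q\bar q$, non-singlet | $C_Fn_f^3$ | VVVV, RRVV, RRV×V | eq. (4.5) |
| Higgs | $qg$ | $C_Fn_f^3$ | RVVV, RVV×V | eq. (4.7) |
| Higgs | $q\bar q$ | $C_F^2n_f^3$ | RVVV, RVV×V, RRVV, RRV×V | eq. (4.9) |
| Higgs | $qq'$ | $C_F^2n_f^2$ | RRVV, RRV×V | eq. (4.11) |

For these color factors, our results complete the calculation begun in ref. [9] and extend it to all orders. We do not treat lower powers of $n_f$ or the remaining channels, which include the dominant $gg$ channel of Higgs production.

Our method builds on earlier large-$n_f$ work. The summation of quark-bubble chains in minimal subtraction goes back to ref. [14]. Large-$n_f$ results exist for splitting functions [15,16] and for deep-inelastic coefficient functions [17]. The work closest to our DY calculation is that of Beneke and Braun [18]; see also ref. [19]. They wrote the bubble sum in the DIS scheme as an integral over a gluon mass and evaluated it near threshold. We evaluate this type of integral in $d$ dimensions for all $z$. The new part of our DY result is therefore the explicit $\overline{\rm MS}$ coefficient away from threshold. We are not aware of earlier all-order large-$n_f$ results for the three Higgs channels.

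Section 2 contains the calculation of the bare cross sections. In section 3 we remove their poles to all orders. We give the N⁴LO results and their checks in section 4 and conclude in section 5.

## 2 Calculation of leading-$n_f$ contributions to N⁴LO Drell-Yan and Higgs-boson production

We first identify the diagrams that contribute. We then compute their matrix elements and integrate them over phase space.

### 2.1 Setup

We write the partonic cross section as
$$
\frac{\hat\sigma_{ij}}{z}=\hat\sigma_0\,\eta_{ij}(z),\qquad \eta_{ij}=\sum_n a^n\eta^{(n)}_{ij},\qquad a=\frac{\alpha_S(Q^2)}{4\pi},\tag{2.1}
$$
and set $\mu_R=\mu_F=Q$. The Born factor $\hat\sigma_0$ is taken in $d=4-2\epsilon$ dimensions. For Higgs production it includes the square of the Wilson coefficient $C$ of the interaction $-\frac14CHG^a_{\mu\nu}G_a^{\mu\nu}$. Bare coefficient functions $\tilde\eta_{ij}$ are normalized with the bare Wilson coefficient.

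In the DY case, "non-singlet" means that the photon does not couple to a closed quark loop of the forward diagram. The symbol $q'$ denotes a quark or antiquark whose flavor differs from that of $q$. We use $\bar z=1-z$, $X=-\bar z/z$ and the Mellin transform $\int_0^1dz\,z^{N-1}$.

We expand in $a$ at fixed
$$
b=\beta_0a,\qquad \beta_0\equiv-\tfrac23n_f .
$$
At leading order in this expansion, the bare coupling is $aZ$, up to the usual $\overline{\rm MS}$ factors. The bare Wilson coefficient is $CZ$ [20]. Here
$$
Z=\frac{\epsilon}{\epsilon+b},\qquad aZ=\frac{\epsilon}{\beta_0}(1-Z).\tag{2.2}
$$

Consider the forward diagrams whose cuts give the cross section. A closed quark loop with $j$ gluons scales as $g^{j-2}(g^2n_f)$. At fixed $b$ it counts as $g^{j-2}$, like any QCD or Higgs vertex with $j$ gluon or ghost legs. The order in $g$ of a diagram is thus the number of gluons attached to open quark lines plus the sum of $j-2$ over all these vertices.

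Color conservation requires at least two attachments in a correction to the DY process, and in the Higgs $qg$ and $q\bar q$ channels. It requires at least four in the $qq'$ channel. The lowest-order diagrams already saturate these bounds, so no vertex with $j>2$ can occur at leading order.

The highest power of $n_f$ is therefore obtained exactly by inserting quark bubbles into the gluon lines of the lowest-order diagrams and summing over cuts. Bubbles on on-shell gluon lines are scaleless and vanish. The argument does not extend to corrections to the $gg$ channel, where quark triangles and boxes enter at the same order as bubbles.

### 2.2 Amplitudes

A chain of bubbles multiplies a gluon propagator of momentum $k$ by
$$
\frac1{1+\Pi(k^2)}=\sum_{j\ge0}(1-Z)^jD^j\Big(\frac{Q^2}{-k^2-i0}\Big)^{j\epsilon},\qquad 
D=\frac{6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}.\tag{2.3}
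$$
Longitudinal terms drop out by current conservation. Since $\ln D=\frac53\epsilon+O(\epsilon^2)$, the function $D^{\omega/\epsilon}$ is analytic at $\epsilon=\omega=0$ and equals $e^{5\omega/3}$ at $\epsilon=0$.

From now on we set $s=1$. The sum over all cuts of a chain is its discontinuity in $r=k^2$. For $j$ bubbles, this amounts to the replacement
$$
\delta(r)\;\to\;(1-Z)^jD^j\,\frac{z^{-w}\,r^{w-1}}{\Gamma(w)\Gamma(1-w)},\qquad w=-j\epsilon.\tag{2.4}
$$

For incoming momenta $p_1,p_2$ and a recoiling momentum $k$, we define
$$
t=-(p_1-k)^2,\qquad u=-(p_2-k)^2,\qquad t+u+r=\bar z,\qquad \Delta=tu-zr=k_T^2 .
$$
The NLO real-emission cross sections read
$$
\tilde\eta=2C_F\,aZ\,N_\epsilon\,z^\epsilon\int dt\,du\;\Delta^{-\epsilon}\,\delta(r)\,\mathcal M,\qquad N_\epsilon=\frac{e^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}.\tag{2.5}
$$
We normalize $\mathcal M$ so that $C_F\,t\mathcal M$ tends to the $d$-dimensional splitting kernel as $t\to0$ at $r=0$. To apply eq. (2.4), we need $\mathcal M$ at $r\ne0$.

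**Drell-Yan production.** The direct and crossed Dirac traces for $q\bar q\to\gamma^*g^*$ are $8(1-\epsilon)^2\Delta$ and $8(1-\epsilon)(z+r-\epsilon\Delta)$. Hence
$$
\mathcal M_{\rm DY}=(1-\epsilon)\Delta\Big(\frac1{t^2}+\frac1{u^2}\Big)+\frac{2(z+r-\epsilon\Delta)}{tu}.\tag{2.6}
$$

For a diagram with $n-1$ bubbles we put $\omega=n\epsilon$, so that $w=\epsilon-\omega$. In units of $aZ(1-Z)^{n-1}$, the vertex correction is
$$
\frac{2C_Fe^{\gamma_E\epsilon}D^{n-1}e^{i\pi\omega}}{\Gamma(1-w)}\int\limits_{x+y<1}\!\frac{dx\,dy}{(1-x-y)^{w}}\left[\frac{(1-\epsilon)^2\Gamma(\omega)}{(xy)^{\omega}}-\Gamma(1+\omega)\frac{(1-x)(1-y)-\epsilon xy}{(xy)^{1+\omega}}\right].
$$
The Feynman parameter integrals are of Dirichlet type. Twice the real part contributes $V\delta(\bar z)$, with
$$
V=-4C_Fe^{\gamma_E\epsilon}D^{\omega/\epsilon-1}\cos(\pi\omega)\,\frac{\Gamma(1+\omega)\Gamma(1-\omega)^2}{\Gamma(3-\epsilon-\omega)}\,\frac{(1-\epsilon)(2-\epsilon)+\epsilon\omega(2-\epsilon-\omega)}{\omega^2}.\tag{2.7}
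$$

**Higgs production.** For incoming gluon momenta $q_1,q_2$, the Higgs vertex is proportional to the transverse tensor
$$
T_{\mu\lambda}=\nu g_{\mu\lambda}-q_{2\mu}q_{1\lambda},\qquad \nu=q_1\cdot q_2 .
$$
A quark line $p_i\to k_i$ with $q_i=p_i-k_i$ supplies the tensor $P_i^\mu P_i^{\mu'}+q_i^2g^{\mu\mu'}$, where $P_i=p_i+k_i$. We use
$$
(P_1\!\cdot T)^2=q_1^2\big[(P_1\!\cdot q_2)^2-\nu^2\big],\qquad T_{\mu\lambda}T^{\mu\lambda}=(d-2)\nu^2+q_1^2q_2^2 .
$$
With one quark line, the contraction is $q_1^2[(P_1\!\cdot q_2)^2+(1-2\epsilon)\nu^2+q_1^2q_2^2]$. Its two crossings give
$$
\mathcal M_{qg}=\frac{1+u^2-\epsilon(1-u)^2}{z\,t},\tag{2.8}
$$
$$
\mathcal M_{q\bar q}=\frac{2C_F(1-\epsilon)}{z}\Big[(t+r)^2+(u+r)^2-\epsilon(t+u+2r)^2+2r\Big].\tag{2.9}
$$
The factor $2C_F(1-\epsilon)$ is the ratio of the initial-state averages. With two quark lines, the contraction is
$$
\mathcal W=(P_1\!\cdot T\cdot P_2)^2+q_1^2q_2^2\Big[(P_1\!\cdot q_2)^2+(P_2\!\cdot q_1)^2-2\epsilon\nu^2+q_1^2q_2^2\Big].\tag{2.10}
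$$

### 2.3 Phase Space Integration

All integrals with a cut chain are of the form
$$
I_{ij}(c,w)=\int dt\,du\;t^{-i}u^{-j}r^{w-1}\Delta^c,\qquad t,u,r,\Delta\ge0 .
$$
We insert the representation
$$
\Theta(\Delta)\Delta^c=\int\frac{d\sigma}{2\pi i}\frac{\Gamma(\sigma)\Gamma(1+c)}{\Gamma(1+c+\sigma)}(tu)^{c+\sigma}(zr)^{-\sigma},\qquad 0<{\rm Re}\,\sigma<{\rm Re}\,w.
$$
The integral over $t+u+r=\bar z$ is then a Dirichlet integral and produces a factor $\Gamma(w-\sigma)$. Summing the residues at $\sigma=w+m$ gives
$$
I_{ij}=\Gamma(1+c)\frac{\bar z^{\,1+2c+2w-i-j}}{z^{w}}\sum_{m\ge0}\frac{X^m}{m!}\,
\frac{\Gamma(w+m)\,\Gamma(A_m-i)\,\Gamma(A_m-j)}{\Gamma(A_m)\,\Gamma(2+2c+2w+m-i-j)},\tag{2.11}
$$
where $A_m=1+c+w+m$. The sum is a ${}_3F_2$ function. It extends analytically in $c$ and $w$, and to all $0<z<1$.

#### 2.3.1 The Drell-Yan $q\bar q$ channel

Eq. (2.6) requires the combination
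$$
2zI_{11}(-\epsilon,w)+2I_{11}(-\epsilon,w+1)+2(1-\epsilon)I_{20}(1-\epsilon,w)-2\epsilon I_{11}(1-\epsilon,w).
$$
We shift $m$ by one in the second term. In the same units as $V$, the real contribution is
$$
\begin{aligned}
R={}&\frac{8C_Fe^{\gamma_E\epsilon}D^{\omega/\epsilon-1}\,\Gamma(1-\omega)}{\Gamma(1-2\omega)\Gamma(1+\omega-\epsilon)}\,\frac{z^{2\omega-\epsilon}}{\bar z^{\,2\omega}}\sum_{m\ge0}\frac{(\epsilon-\omega)_m(-\omega)_m}{(-2\omega)_m}\frac{X^m}{m!}\\
&\times\left[\frac{z}{\bar z(m-\omega)}-\frac{m}{(m-\omega)(m-2\omega)}+\frac{(1-\epsilon)\bar z}{(m-2\omega)(m+1-2\omega)}\Big(1-\epsilon-\frac{\epsilon(m-\omega)}{m+1-\omega}\Big)\right].
\end{aligned}\tag{2.12}
$$
Only the term $m=0$ is singular at $\omega=0$ or non-integrable at $z=1$. In it we expand
$$
\bar z^{-1-2\omega}=-\frac{\delta(\bar z)}{2\omega}+\sum_{k\ge0}\frac{(-2\omega)^k}{k!}\Big[\frac{\ln^k\bar z}{\bar z}\Big]_+ .
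$$
The resulting double pole is $4C_FK(\epsilon)\delta(\bar z)/\omega^2$, where
$$
K(\epsilon)=\frac{N_\epsilon}{D}=\frac{\Gamma(4-2\epsilon)}{6\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma(2-\epsilon)^2}.
$$
It cancels the double pole of eq. (2.7) for every $\epsilon$. Thus $G_{\rm DY}(\epsilon,\omega)=\omega[R+V\delta(\bar z)]$ is analytic at the origin. With eq. (2.2), the bare cross section is
$$
\tilde\eta_{\rm DY}=\delta(\bar z)+\frac1{\beta_0}\sum_{n\ge1}\frac{(1-Z)^n}{n}\,G_{\rm DY}(\epsilon,n\epsilon).\tag{2.13}
$$
The simple poles of $R$ and $V$ give
$$
G_{\rm DY}(\epsilon,0)=-4C_FK(\epsilon)\left\{z^{-\epsilon}\Big[\frac{2z}{\bar z_+}+(1-\epsilon)^2\bar z\Big]+\delta(\bar z)\Big[2\psi(1-\epsilon)+2\gamma_E+\frac{1+\epsilon}{1-\epsilon}+\frac1{2-\epsilon}\Big]\right\}.\tag{2.14}
$$

#### 2.3.2 The Higgs $qg$ channel

Here the chain is spacelike and appears on both sides of the cut. There are $n$ equivalent ways to distribute $n-1$ bubbles, so
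$$
\tilde\eta_{qg}=\frac1{\beta_0}\sum_{n\ge1}(1-Z)^nG_{qg}(\epsilon,n\epsilon).\tag{2.15}
$$
The integral of eq. (2.8) with weight $t^{-\omega}u^{-\epsilon}$ is a sum of three Beta functions. It gives
$$
\begin{aligned}
G_{qg}(\epsilon,\omega)={}&-2C_Fe^{\gamma_E\epsilon}D^{\omega/\epsilon-1}\frac{(1-\epsilon)\Gamma(1-\omega)}{\Gamma(1-\epsilon-\omega)}\,\frac{z^{\omega-1}}{\bar z^{\,\epsilon+\omega}}\\
&\times\left[1+\frac{2\epsilon\bar z}{1-\epsilon-\omega}+\frac{(1-\epsilon)(2-\epsilon)\bar z^2}{(1-\epsilon-\omega)(2-\epsilon-\omega)}\right].
\end{aligned}\tag{2.16}
$$

The coefficient of $(aZ)^4$ is $\beta_0^3G_{qg}(\epsilon,4\epsilon)/\epsilon^4$. One half of it is the $n_f^3$ part of the RVV×V contribution of ref. [9], here in our normalization and to all orders in $\epsilon$. The other half is RVVV.

We will also need two Mellin transforms. With $p_N=\frac{2}{N(N-1)}+\frac1{N+1}$, they are
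$$
\begin{aligned}
G_{qg}(0,\omega)&=-2C_F\,p_N\,e^{5\omega/3}\,\frac{\Gamma(N-1+\omega)\Gamma(1-\omega)}{\Gamma(N-1)},\\
G_{qg}(\epsilon,0)&=-2C_FK(\epsilon)\frac{\Gamma(2-\epsilon)\Gamma(N+1)}{\Gamma(N+1-\epsilon)}\Big[\frac2{N(N-1)}+\frac1{N+1-\epsilon}\Big].
\end{aligned}\tag{2.17}
$$

#### 2.3.3 The Higgs $q\bar q$ channel

This channel has an $s$-channel chain on each side of the cut and one cut chain:
$$
\tilde\eta_{q\bar q}=\frac{8C_F^2}{3z}\,\frac{aZ}{|1+\Pi(s)|^2}\sum_{j\ge0}(1-Z)^jB(\epsilon,j\epsilon).\tag{2.18}
$$
The function $B(\epsilon,\omega)$ is defined by eqs. (2.4), (2.5) and (2.9) with $w=-\omega$. It is analytic at the origin, because $\mathcal M_{q\bar q}$ is a polynomial and $r^{w-1}/\Gamma(w)$ is an analytic distribution.

We only need $B$ at $\epsilon=0$. Let $\lambda=(\bar z-r)^2-4zr$. At fixed $r$, the variable $t-u$ is uniformly distributed on $[-\sqrt\lambda,\sqrt\lambda]$. Moreover, $4\Delta=\lambda-(t-u)^2$ and $(t+u+2r)^2=\lambda+4r$. The bracket in eq. (2.9) therefore averages to $\frac23(\lambda+6r)$, as does $4(\Delta+r)$. It follows that
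$$
\begin{aligned}
B(0,\omega)&=\frac{6\,e^{5\omega/3}z^\omega}{\Gamma(-\omega)\Gamma(1+\omega)}\big[I_{00}(1,-\omega)+I_{00}(0,1-\omega)\big]\\
&=\frac{3\bar z^3E(\omega)}{(1-2\omega)(3-2\omega)}\Big[{}_2F_1(-\omega,2-\omega;4-2\omega;X)-\frac\omega z\,{}_2F_1(1-\omega,2-\omega;4-2\omega;X)\Big],
\end{aligned}\tag{2.19}
$$
where
$$
E(\omega)=e^{\omega\ell}g(\omega),\qquad \ell=\frac53+2\ln\frac z{\bar z},\qquad g(\omega)=\frac{\Gamma(1-\omega)}{\Gamma(1-2\omega)\Gamma(1+\omega)}.\tag{2.20}
$$

#### 2.3.4 The Higgs $qq'$ channel

This channel has a three-particle phase space and two spacelike chains with virtualities $t_i=-q_i^2$. A suitable choice of variables factorizes its Mellin transform. We define
$$
x=2p_2\cdot q_1,\qquad \xi=t_1/x,\qquad \hat q=q_1+\xi p_2,\qquad k_2=\alpha\,\hat q+v\,p_2+k_\perp .
$$
The vector $\hat q$ is lightlike, and $k_\perp$ is orthogonal to $\hat q$ and $p_2$. Then
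$$
t_2=\alpha x,\qquad z=x\big[(1-\xi)(1-\alpha)-v\big].
$$
Normalized as in eq. (2.5), the two one-particle measures are $dx\,dt_1(\bar xt_1)^{-\epsilon}$ and $dv\,dt_2(vt_2)^{-\epsilon}$, with $\bar x=1-x$.

The conditions $P_1\cdot q_1=0$ and $P_1^2=t_1$ give $P_1=\frac{2-x}{x}(\hat q+\xi p_2)+P_\perp$, with $\vec P_\perp^{\,2}=4\xi\bar x/x$. Writing $\rho=\xi\alpha$ and $c=\vec P_\perp\cdot\vec k_\perp$, we find
$$
\begin{gathered}
\nu=\tfrac x2(1-v+\rho),\qquad P_2\!\cdot q_1=\tfrac x2(1+v-\rho),\qquad P_1\!\cdot q_2=\tfrac{2-x}2(1-v-\rho)+c,\\
P_1\!\cdot T\cdot P_2=x\big[(2-x)\rho-c\big],\qquad t_1t_2=x^2\rho .
\end{gathered}
$$
The azimuthal averages are $\langle c\rangle=0$ and $\langle c^2\rangle=2\bar x\rho v/(1-\epsilon)$. Hence
$$
\begin{aligned}
\mathcal K\equiv\frac{2(1-\epsilon)\langle\mathcal W\rangle}{t_1t_2}={}&(1-\epsilon)\Big\{(1+\bar x^2)\big[(1+\rho)^2+v^2\big]+8\bar xv\rho-\epsilon x^2(1-v+\rho)^2\Big\}\\
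&+4\epsilon\bar xv(1+\rho).
\end{aligned}\tag{2.21}
$$
At $\rho=0$ this reduces to
$$
\mathcal K=\big[1+\bar x^2-\epsilon x^2\big]\big[1+v^2-\epsilon(1-v)^2\big].\tag{2.22}
$$
The double-collinear limit thus shows that the matrix element normalized as in eq. (2.5) is $\mathcal K/(zt_1t_2)$.

In Mellin space, with $M=N+\omega_1+\omega_2$, we obtain
$$
\tilde\eta_{qq'}=\frac1{\beta_0^2}\sum_{n_1,n_2\ge1}(1-Z)^{n_1+n_2}\,G_{qq'}(\epsilon,n_1\epsilon,n_2\epsilon),\tag{2.23}
$$
$$
G_{qq'}=4C_F^2K^2D^{\frac{\omega_1+\omega_2}\epsilon}\,\omega_1\omega_2\int\frac{dx\,d\xi\,d\alpha\,dv\;x^{N-2}}{(\bar xv)^{\epsilon}\,\xi^{1+\omega_1}\alpha^{1+\omega_2}}\big[(1-\xi)(1-\alpha)-v\big]^{M-2}\,\mathcal K .\tag{2.24}
$$
Here $x,\xi,\alpha\in[0,1]$ and $0\le v\le(1-\xi)(1-\alpha)$. For a monomial $v^k\rho^j$ in $\mathcal K$, the integrals over $v$, $\xi$ and $\alpha$ are Beta functions. Their product is
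$$
\frac{\Gamma(k+1-\epsilon)\Gamma(M-1)\Gamma(M+k-\epsilon)\Gamma(j-\omega_1)\Gamma(j-\omega_2)}{\Gamma(N+k+j-\epsilon+\omega_1)\Gamma(N+k+j-\epsilon+\omega_2)}.
$$
The function $G_{qq'}$ is therefore symmetric in $\omega_1,\omega_2$ and analytic at the origin for ${\rm Re}\,N>1$.

At $\omega_1=0$ the integral localizes at $\xi=0$, where eq. (2.22) applies. The remaining integral over $(\alpha,v)$ is the $qg$ integral over $(t,u)$. Consequently,
$$
G_{qq'}(\epsilon,0,\omega)=G_{qg}(\epsilon,0)\,G_{qg}(\epsilon,\omega).\tag{2.25}
$$

Finally, let $e_1=\omega_1+\omega_2$, $e_2=\omega_1\omega_2$ and $d_i=(N+i+\omega_1)(N+i+\omega_2)$. At $\epsilon=0$ we find
$$
\begin{aligned}
G_{qq'}={}&4C_F^2\,e^{5e_1/3}\,\frac{\Gamma(M-1)\Gamma(M)\Gamma(1-\omega_1)\Gamma(1-\omega_2)}{\Gamma(N+\omega_1)\Gamma(N+\omega_2)}\\
&\times\left\{p_N\Big[1+\frac{2e_2}{d_0}+\frac{2M(M+1)+e_2(1-e_1+e_2)}{d_0d_1}\Big]+\frac{8e_2M}{N(N-1)d_0d_1}\right\}.
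\end{aligned}\tag{2.26}
$$

## 3 Renormalization and Mass Factorization to All Orders

### 3.1 Background and Definitions

In Mellin space, collinear factorization of the Higgs cross section reads
$$
Z^2\tilde\eta_{ij}=\sum_{k,l}\Gamma_{ki}\Gamma_{lj}\,\eta_{kl}.
$$
The $\eta_{kl}$ are finite, and $\Gamma_{ki}-\delta_{ki}$ contains only poles in $\epsilon$. The factor $Z^2$ is absent for DY production.

At fixed $b$ we have $\tilde\eta_{gg}=1+O(a)$. This forces $\Gamma_{gg}=Z+O(a)$ and $\eta_{gg}=1+O(a)$. Furthermore, $\Gamma_{qq}-1$ and $\Gamma_{gq}$ are $O(a)$.

The flavor sums $\sum_f\Gamma_{fg}$ and $\sum_{f\ne q}\Gamma_{fq}$ have the same order as $\Gamma_{gg}$ and $\Gamma_{gq}$, respectively. However, they multiply coefficient functions with one more incoming quark, which costs a power of $a$. The only exception is the annihilation channel, which selects a single flavor and so loses a factor $n_f$. These terms are therefore subleading. To leading order in each channel,
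$$
\begin{aligned}
\tilde\eta_{\rm DY}&=\eta_{\rm DY}+2(\Gamma_{qq}-1),&\qquad Z\tilde\eta_{qg}&=\eta_{qg}+\Gamma_{gq},\\
Z^2\tilde\eta_{q\bar q}&=\eta_{q\bar q},& Z^2\tilde\eta_{qq'}&=\eta_{qq'}+2\Gamma_{gq}\eta_{qg}+\Gamma_{gq}^2 .
\end{aligned}\tag{3.1}
$$

The sums over $n$ are performed with the following lemma. Its first identity is the standard one of large-$n_f$ calculations [14]. The second is the variant needed for a squared chain.

**Lemma.** Let $F(\epsilon,\omega)=\sum F_{ij}\epsilon^i\omega^j$ be analytic at the origin. Order by order in $b$,
$$
\sum_{n\ge1}\frac{(1-Z)^n}{n}F(\epsilon,n\epsilon)=F(\epsilon,0)\ln\Big(1+\frac b\epsilon\Big)+\sum_{j\ge1}(j-1)!\,F_{0j}\,b^j+O(\epsilon),\tag{3.2}
$$
$$
Z\sum_{n\ge1}(1-Z)^nF(\epsilon,n\epsilon)=F(\epsilon,0)\frac{b}{\epsilon+b}+\sum_{j\ge1}j!\,F_{0j}\,b^j+O(\epsilon).\tag{3.3}
$$

*Proof.* The terms with $j=0$ are a logarithmic and a geometric series. For $j\ge1$, define $\mathcal D=b(b+\epsilon)\partial_b$. It satisfies $\mathcal D(1-Z)^n=n\epsilon(1-Z)^n$. Since $\sum_{n\ge1}(1-Z)^n=b/\epsilon$, we have
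$$
\sum_{n\ge1}\frac{(1-Z)^n}{n}(n\epsilon)^j=\mathcal D^{j-1}b,\qquad Z\sum_{n\ge1}(1-Z)^n(n\epsilon)^j=b\,\partial_b\mathcal D^{j-1}b .
$$
Both expressions are polynomials in $b$ and $\epsilon$. At $\epsilon=0$ they equal $(j-1)!\,b^j$ and $j!\,b^j$, respectively. ∎

### 3.2 Reduction for the $q\bar q$ and $qg$ Channels

All poles in eqs. (3.2) and (3.3) come from their first terms. The $\epsilon^0$ coefficients of these terms at order $b^n$ are $(-1)^{n-1}F_{n0}/n$ and $(-1)^{n-1}F_{n0}$. We define
$$
\mathcal R_n[F]=n!\,F_{0n}-(-1)^nF_{n0}.
$$
Eqs. (2.13), (2.15) and (3.1) then give the leading-$n_f$ terms for every $n\ge1$:
$$
\boxed{\;\eta^{(n)}_{\rm DY}=\frac{\beta_0^{n-1}}{n}\,\mathcal R_n[G_{\rm DY}],\qquad \eta^{(n)}_{qg}=\beta_0^{n-1}\,\mathcal R_n[G_{qg}].\;}\tag{3.4}
$$

In $Z^2\tilde\eta_{q\bar q}$ there is one factor of $Z$ for each of the three chains. For the uncut chains,
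$$
\lim_{\epsilon\to0}\frac{Z}{1+\Pi(s)}=\frac1{1-b(\ell_s+i\pi)},\qquad \ell_s=\frac53+\ln z .
$$
For the cut chain we use eq. (3.3). The additional term $ZB(\epsilon,0)$ cancels the poles, because $Z+b/(\epsilon+b)=1$. We obtain
$$
\boxed{\;\eta_{q\bar q}=\frac{8C_F^2}{3z}\,\frac{a}{(1-b\ell_s)^2+\pi^2b^2}\sum_{j\ge0}b^j\,\partial_\omega^jB(0,\omega)\Big|_{\omega=0}.\;}\tag{3.5}
$$

### 3.3 Reduction for the $qq'$ Channel

Eliminating $\Gamma_{gq}$ from eq. (3.1) gives
$$
\eta_{qq'}=\eta_{qg}^2+Z^2\big(\tilde\eta_{qq'}-\tilde\eta_{qg}^2\big).
$$
The bracket is a double sum of the form (2.23), with $G_{qq'}$ replaced by
$$
H(\epsilon,\omega_1,\omega_2)=G_{qq'}(\epsilon,\omega_1,\omega_2)-G_{qg}(\epsilon,\omega_1)G_{qg}(\epsilon,\omega_2).
$$
By eq. (2.25) and symmetry, $H$ vanishes at $\omega_1=0$ and at $\omega_2=0$. Applying eq. (3.3) to each sum therefore produces no poles. In Mellin space,
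$$
\boxed{\;\eta^{(n)}_{qq'}=\sum_{\substack{i+j=n\\ i,j\ge1}}\Big[\eta^{(i)}_{qg}\eta^{(j)}_{qg}+\beta_0^{n-2}\,\partial^i_{\omega_1}\partial^j_{\omega_2}H(0,0,0)\Big].\;}\tag{3.6}
$$

## 4 Results at N⁴LO

We now expand eqs. (3.4)–(3.6). We write $E(\omega)=\sum E_k\omega^k/k!$ and $K(\epsilon)e^{-\epsilon y}=\sum(-\epsilon)^k\kappa_k(y)$. Then $E_0=\kappa_0=1$ and
$$
\begin{aligned}
E_1&=\ell,&\kappa_1&=y+\tfrac53,\\
E_2&=\ell^2-4\zeta_2,&\kappa_2&=\tfrac12y^2+\tfrac53y-\tfrac13,\\
E_3&=\ell^3-12\zeta_2\ell-12\zeta_3,&\kappa_3&=\tfrac16y^3+\tfrac56y^2-\tfrac13y+\tfrac13-2\zeta_3,\\
E_4&=\ell^4-24\zeta_2\ell^2-48\zeta_3\ell+24\zeta_4,\quad&\kappa_4&=\tfrac1{24}y^4+\tfrac5{18}y^3-\tfrac16y^2+(\tfrac13-2\zeta_3)y-\tfrac13-\tfrac{10}3\zeta_3+3\zeta_4 .
\end{aligned}
$$

All polylogarithms below have argument $X$, so that ${\rm Li}_1=\ln z$. We also use the harmonic polylogarithms ${\rm Li}_{k,2}=\sum_{m>j\ge1}X^m/(m^kj^2)$, continued to all $X\le0$.

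Two hypergeometric functions suffice. Their expansions follow from
$$
\frac{(-\omega)_m^2}{m!\,(-2\omega)_m}=-\frac{\omega}{2m}\prod_{j=1}^{m-1}\Big[1+\frac{\omega^2}{j(j-2\omega)}\Big],\qquad m\ge1,
$$
and read
$$
\begin{aligned}
f&={}_2F_1(-\omega,-\omega;1-2\omega;X)=1+\omega^2{\rm Li}_2+2\omega^3{\rm Li}_3+\omega^4(4{\rm Li}_4+{\rm Li}_{2,2})+\dots,\\
h&={}_3F_2(-\omega,-\omega,-\omega;-2\omega,1-\omega;X)=1+\tfrac12\big[\omega^2{\rm Li}_2+\omega^3{\rm Li}_3+\omega^4({\rm Li}_4+{\rm Li}_{2,2})\big]+\dots
\end{aligned}\tag{4.1}
$$
With $\theta=X\partial_X$, the first function obeys $\theta^2f=2\omega\theta f-\omega^2\bar zf$. We reduce all other ${}_2F_1$ functions to $f$ and $\theta f$ with the contiguous relations for $F={}_2F_1(\alpha,\beta;\gamma;X)$:
$$
\begin{aligned}
{}_2F_1(\alpha,\beta;\gamma+1;X)&=\frac{\gamma\,(\gamma-\alpha-\beta-\bar z^{-1}\theta)F}{(\gamma-\alpha)(\gamma-\beta)},\\
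{}_2F_1(\alpha,\beta+1;\gamma+1;X)&=\frac{\gamma\,(\beta+\bar z^{-1}\theta)F}{\beta(\gamma-\alpha)},\\
{}_2F_1(\alpha+1,\beta;\gamma;X)&=\frac{(\theta+\alpha)F}{\alpha}.
\end{aligned}\tag{4.2}
$$

### 4.1 The Drell-Yan $q\bar q$ Channel

At $\epsilon=0$, partial fractioning eq. (2.12) and applying the first relation in eq. (4.2) gives
$$
G_{\rm DY}(0,\omega)=-4C_FE(\omega)\Phi(\omega)+\delta(\bar z)\,\frac{4C_Fe^{5\omega/3}}{\omega}\Big[g(\omega)-\frac{2\pi\omega\cot\pi\omega}{(1-\omega)(2-\omega)}\Big],\tag{4.3}
$$
$$
\Phi(\omega)=\frac{2h}{\bar z}-2f+\frac{\bar zf-\theta f}{(1-\omega)^2}=\sum_k\Phi_k\omega^k .
$$
The coefficients are $\Phi_0=p_{qq}=(1+z^2)/\bar z$, $\Phi_1=2\bar z$ and
$$
\begin{aligned}
\Phi_2&=\frac{z^2}{\bar z}{\rm Li}_2-\ln z+3\bar z,\\
\Phi_3&=\Big(\frac1{\bar z}-2-2z\Big){\rm Li}_3-2z\,{\rm Li}_2-2\ln z+4\bar z,\\
\Phi_4&=\Big(\frac1{\bar z}-4-4z\Big){\rm Li}_4+\frac{z^2}{\bar z}{\rm Li}_{2,2}-{\rm Li}_{1,2}-4z\,{\rm Li}_3-(1+3z){\rm Li}_2-3\ln z+5\bar z .
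\end{aligned}\tag{4.4}
$$
We insert eqs. (2.14) and (4.3) into eq. (3.4). With $\kappa_k=\kappa_k(\ln z)$, the result is
$$
\begin{aligned}
\eta^{(4)}_{\rm DY}\Big|_{n_f^3}={}&\frac{8C_F}{27}\Big[p_{qq}(E_4-\kappa_4)+\bar z\,(8E_3-2\kappa_3-\kappa_2)+12E_2\Phi_2+24E_1\Phi_3+24\Phi_4\Big]\\
&+C_F\,\delta(\bar z)\Big[\frac{202691}{2916}-\frac{7936}{81}\zeta_2+\frac{532}{27}\zeta_3-\frac{4796}{81}\zeta_4-\frac{736}{27}\zeta_2\zeta_3+\frac{1168}{27}\zeta_5\Big].
\end{aligned}\tag{4.5}
$$
In eqs. (4.3) and (4.5), the factors $\ln^k\bar z/\bar z$ that arise from $p_{qq}$ are plus distributions.

### 4.2 The Higgs $qg$ Channel

Let $p_{gq}=(1+\bar z^2)/z$, $L=\ln\bar z$ and $\ell_t=\frac53+\ln(z/\bar z)$. Eqs. (2.16) and (3.4) give
$$
\eta^{(n)}_{qg}=-2C_F\beta_0^{n-1}\Big[p_{gq}\big(\ell_t^n-\kappa_n(L)\big)-z\,\kappa_{n-1}(L)+\frac{\bar z^2}{z}\sum_{k=1}^n\frac{n!\,(2-2^{-k})}{(n-k)!}\,\ell_t^{\,n-k}\Big].\tag{4.6}
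$$
In particular,
$$
\eta^{(4)}_{qg}\Big|_{n_f^3}=\frac{16C_F}{27}\Big[p_{gq}\big(\ell_t^4-\kappa_4(L)\big)-z\,\kappa_3(L)+\frac{\bar z^2}{z}\Big(6\ell_t^3+21\ell_t^2+45\ell_t+\frac{93}2\Big)\Big].\tag{4.7}
$$

### 4.3 The Higgs $q\bar q$ Channel

Starting from $f$, we apply the second relation in eq. (4.2) twice and then the first relation once. This yields the first ${}_2F_1$ of eq. (2.19), and the third relation yields the other. We find $B(0,\omega)=E(\omega)\Psi(\omega)$, with
$$
\begin{aligned}
\Psi&=\frac{6\,U(\omega)}{(1-\omega)(2-\omega)(3-\omega)},\\
U&=\big[\bar z^3+\omega(1-\omega)\bar z^2-2\omega(2-\omega)\bar z\big]f-\big[\omega\bar z^2-3(1-\omega)^2\bar z+2(1-2\omega)(2-\omega)\big]\frac{\theta f}{\omega}.
\end{aligned}\tag{4.8}
$$
The Taylor coefficients of $\Psi$ are $\Psi_k=\sum_{j=0}^k(3-3\cdot2^{-j}+3^{-j})\,U_{k-j}$, where
$$
\begin{aligned}
U_0&=\bar z^3,\\
U_1&=-\bar z(3+z)-(1+3z)\ln z,\\
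U_2&=(\bar z^3-2-6z){\rm Li}_2+(3+8z-z^2)\ln z+1-z^2,\\
U_3&=2(\bar z^3-2-6z){\rm Li}_3-(1+3z)({\rm Li}_{1,2}+\ln z)+(3+18z-z^2){\rm Li}_2 .
\end{aligned}
$$
Eq. (3.5) then gives
$$
\begin{aligned}
\eta^{(4)}_{q\bar q}\Big|_{n_f^3}=-\frac{64C_F^2}{81z}\Big[&E_3\Psi_0+3E_2\Psi_1+6E_1\Psi_2+6\Psi_3+2\ell_s\big(E_2\Psi_0+2E_1\Psi_1+2\Psi_2\big)\\
&+(3\ell_s^2-\pi^2)(E_1\Psi_0+\Psi_1)+4\ell_s(\ell_s^2-\pi^2)\Psi_0\Big].
\end{aligned}\tag{4.9}
$$

### 4.4 The Higgs $qq'$ Channel

We give this result in Mellin space. Let $J=N(N+1)$ and $\chi_k=\psi^{(k)}(N-1)+\psi^{(k)}(N)$. We divide eq. (2.26) by two copies of the first line of eq. (2.17) and use $JM(M+1)=(d_0-e_2)(d_1-e_2)$. This gives
$$
\frac{G_{qq'}(0,\omega_1,\omega_2)}{G_{qg}(0,\omega_1)G_{qg}(0,\omega_2)}=\Omega\,\Big[1+\frac{J\,e_2\,(y_0+y_1e_1+y_2e_2)}{(J+2)\,d_0d_1}\Big],\tag{4.10}
$$
where
$$
y_0=2(N+1)^2-3-\frac2J+\frac{8J}{J+2},\qquad y_1=(2N+1)\Big(1-\frac2J\Big)+\frac{8(N+1)}{J+2},\qquad y_2=3-\frac2J,
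$$
$$
\Omega=\prod_{N'=N-1,\,N}\frac{\Gamma(N')\Gamma(N'+e_1)}{\Gamma(N'+\omega_1)\Gamma(N'+\omega_2)}=\exp\Big\{e_2\Big[\chi_1+\frac{\chi_2}2e_1+\frac{\chi_3}{12}(2e_1^2-e_2)+\dots\Big]\Big\}.
$$
The first two logarithmic derivatives of $G_{qg}(0,\omega)$ at $\omega=0$ are
$$
\varphi_1=\tfrac53+\psi(N-1)+\gamma_E,\qquad \varphi_2=\psi'(N-1)+\zeta_2 .
$$
At $n=4$, the sum of derivatives in eq. (3.6) maps $e_2e_1^2$ to $20$ and $e_2^2$ to $4$. The $n_f^2$ term is therefore
$$
\begin{aligned}
\eta^{(4)}_{qq'}={}&2\eta^{(1)}_{qg}\eta^{(3)}_{qg}+\big(\eta^{(2)}_{qg}\big)^2+\frac{16}9C_F^2n_f^2\,p_N^2\Big[3\chi_3+2\chi_1^2+4\chi_1r_0+r_2\\
&\qquad+10\varphi_1(\chi_2+2r_1)+(10\varphi_1^2+6\varphi_2)(\chi_1+r_0)\Big].
\end{aligned}\tag{4.11}
$$
The moments $\eta^{(i)}_{qg}$ follow from eqs. (2.17) and (3.4), and
$$
r_0=\frac{y_0}{J(J+2)},\qquad r_1=\frac{Jy_1-(2N+1)y_0}{J^2(J+2)},\qquad r_2=\frac{4J^2y_2-20J(2N+1)y_1+(52J+16)y_0}{J^3(J+2)} .
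$$

### 4.5 Checks

No splitting function beyond leading order and no higher-order coefficient function entered the derivation. The following analytic comparisons are therefore independent tests. We have not compared with the electronic files of refs. [5,7,9].

1. **Four-loop poles.** The simple poles in eqs. (3.2) and (3.3) give the splitting functions
$$
P_{\rm ns}=-\frac a2\,G_{\rm DY}(-b,0),\qquad P_{gq}=-a\frac{d}{da}\big[a\,G_{qg}(-b,0)\big].
$$
The $a^4$ term of $P_{gq}$ reproduces eq. (3.13) of ref. [16] for all $N$. The first moment of $P_{\rm ns}$ vanishes to all orders. Its four-loop second moment is $C_Fn_f^3\big(\frac{1024}{2187}-\frac{128}{81}\zeta_3\big)$. This value and the large-$N$ limit agree with eq. (3.6) of ref. [16].

2. **Drell-Yan production at NNLO and N³LO.** At $n=2$, eq. (3.4) reproduces the $C_Fn_f$ term of ref. [6] for all $z$, after using ${\rm Li}_2(X)=-{\rm Li}_2(\bar z)-\frac12\ln^2z$. At $n=3$, the coefficient of $C_Fn_f^2\,\delta(\bar z)$ is
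$$
-\tfrac{7081}{243}+\tfrac{2416}{81}\zeta_2-\tfrac{1264}{81}\zeta_3+\tfrac{320}{27}\zeta_4,
$$
in agreement with ref. [21].

3. **Drell-Yan threshold at N⁴LO.** The coefficient of $C_F[1/\bar z]_+$ in eq. (4.5) is
$$
\tfrac{10432}{2187}-\tfrac{3200}{81}\zeta_2-\tfrac{3680}{81}\zeta_3+\tfrac{112}9\zeta_4,
$$
in agreement with ref. [12].

4. **Higgs $qg$ channel.** At $n=2$ and $C_F=4/3$, eq. (4.6) gives
$$
\frac{z\,\eta^{(2)}_{qg}}{16}=n_f\Big[\tfrac1{18}L^2-\tfrac23L+\tfrac{13}{81}+\tfrac49\bar zL+\dots\Big],
$$
as in ref. [3]. At $n=3$ and $z\to1$, it gives
$$
\frac{\eta^{(3)}_{qg}}{64}\to2C_Fn_f^2\Big[\tfrac7{864}L^3-\tfrac{11}{432}L^2+\tfrac{29}{432}L-\tfrac{125}{3888}-\tfrac1{72}\zeta_3\Big],
$$
which is the $n_f^2$ term of eq. (2.13) of ref. [22].

5. **Higgs $q\bar q$ channel.** At order $a^2$, eq. (3.5) gives
$$
z\,\eta^{(2)}_{q\bar q}=\tfrac{16}9C_F^2n_f\Big[2\bar z^3L+(1+3z-4\bar z^3)\ln z-\tfrac16\bar z(41z^2-88z+23)\Big],
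$$
which is the $n_f$ term of ref. [4].

6. **Higgs $qq'$ channel.** Near threshold, eq. (3.6) gives $z\eta^{(2)}_{qq'}/16\to\frac49\bar z(4L^2-4L+5-4\zeta_2)$, as in ref. [3]. For $z\to0$, the same function has leading logarithm $-\frac{16}{27}\ln^3z$ and rational constant $-\frac{70}3$, as in ref. [4]. Both small-$z$ terms depend on the function $H$.

## 5 Conclusions

We have computed the highest power of $n_f$ in four N⁴LO coefficient functions for inclusive Drell-Yan and Higgs boson production. Eqs. (4.5), (4.7), (4.9) and (4.11) contain every real and virtual contribution to these terms. They are finite and hold for all $z$, or equivalently all $N$. Eqs. (3.4)–(3.6) give the corresponding terms at any order.

Two integration results make the calculation possible in closed form. A single hypergeometric series describes all integrals with a cut bubble chain. The three-particle integral with two spacelike chains reduces to Gamma functions in Mellin space.

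These color factors alone do not determine the size of the N⁴LO correction, and we draw no phenomenological conclusion from them. They are exact parts of the final answer. They also provide benchmarks for the RVVV, RRVV and RRV×V calculations, and for their combination with the RVV×V contribution of ref. [9]. The leading-$n_f$ term of the $gg$ channel requires quark triangles and boxes with dressed gluon lines and remains open.
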